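\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vtg}{{\!\vartriangle\!}}
\newcommand{\mbz}{\mathbb Z}
\newcommand{\mbn}{\mathbb N}
\newcommand{\mbq}{\mathbb Q}
\newcommand{\mbc}{\mathbb C}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\sM}{\mathcal M}
\newcommand{\sA}{\mathcal A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\afH}{\mathcal H_\vtg(r)}
\newcommand{\afS}{\mathcal S_\vtg(n,r)}
\newcommand{\bS}{\boldsymbol{\mathcal S}_\vtg(n,r)}
\newcommand{\bD}{\boldsymbol{\mathfrak D}_\vtg(n)}
\newcommand{\og}{\omega}
\newcommand{\Og}{\Omega}
\newcommand{\ot}{\otimes}
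\newcommand{\ep}{\varepsilon}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfc}{\mathbf c}
\newcommand{\bfd}{\mathbf d}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bfj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfk}{\mathsf k}
\newcommand{\sfz}{\mathsf z}
\newcommand{\tu}{\widetilde u}
\newcommand{\ti}{\widetilde}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A specialization approach to affine quantum Schur--Weyl duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deng, Du and Fu that the double
Ringel--Hall algebra of a cyclic quiver maps onto the affine quantum Schur
algebra, including their bound on the number of central generators required.
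The Schur algebra is a central localization of a graded subalgebra with finite
dimensional components. On this subalgebra Nakayama's lemma reduces the theorem
to $v=1$, where it follows from Newton's identities. We also obtain the integral
version and its specializations by a direct leading term argument.
\end{abstract}

\maketitle

\section*{Introduction}

Quantum Schur--Weyl duality says that quantum $\mathfrak{gl}_n$ and the Hecke
algebra of type $A$ are mutual centralizers on a tensor space \cite{Ji}. In the
affine theory the tensor space $\Og^{\ot r}$ is infinite dimensional, and the
centralizer of the affine Hecke algebra is the \emph{affine quantum Schur
algebra} $\bS$; see \cite{GV,RG,Lu,VV}. The first half of the duality asserts
that quantum affine $\mathfrak{gl}_n$ maps onto $\bS$.

This assertion has been approached in several ways. Ginzburg--Vasserot
\cite{GV,Va} proved a version of it in equivariant $K$-theory, which Schiffmann
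\cite{Sch1} extended to roots of unity. Lusztig \cite{Lu} showed that the
Chevalley generators suffice only when $n>r$. Deng--Du--Fu \cite{DDF} worked with
the double Ringel--Hall algebra $\bD$ of the cyclic quiver, a model of quantum
affine $\mathfrak{gl}_n$ which has central generators $\sfz_s^\pm$ $(s\ge1)$
besides the Chevalley generators. They defined a homomorphism $\xi_r$ by an
explicit action on the tensor space and proved the following result, in which
$\bD^{(m)}$ is the subalgebra generated by the Chevalley generators and the
$\sfz_s^\pm$ with $s\le m$.

\begin{Main}[{\cite[Th.~3.8.1]{DDF}}]
Let $n\ge2$ and $r\ge1$, and write $r=mn+m_0$ with $0\le m_0<n$. Then
$\xi_r:\bD\to\bS$ is surjective, and so is its restriction to $\bD^{(m)}$.
\end{Main}

Their proof identifies $\xi_r$ with the convolution action of
Varagnolo--Vasserot \cite{VV} on cyclic flags, and then establishes a triangular
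decomposition of $\bS$. Later, Du--Fu \cite{DF1,DF2} found multiplication
formulas for the semisimple generators and treated the integral form, and
Lai--Luo \cite{LL} derived a monomial basis of $\bS$ from those formulas. The
second half of the duality was recently proved by Fu--Hu \cite{FH}, in
characteristic zero and away from roots of unity.

The purpose of this paper is to prove the theorem directly from the formulas
which define $\xi_r$. No flags, Hall polynomials, multiplication formulas or bases
of $\bS$ are needed. One would like simply to put $v=1$, but a spanning set
at $v=1$ need not lift to a spanning set in infinite dimensions. We remove this
obstacle by regarding $\bS$ as an algebra of matrices over Laurent polynomials in
$X_1,\dots,X_r$. First, the matrices in $\bS$ with polynomial entries form a
graded subalgebra with finite dimensional components, so Nakayama's lemma applies
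to it. At $v=1$ we are left with symmetric tensors, and both the generation and
the bound $m$ come from Newton's identities. Second, the same holds for
polynomials in the $X_k^{-1}$. Since $\bS$ is obtained from the first subalgebra
by inverting the central element $X_1\cdots X_r$, whose inverse lies in the
second, the theorem follows.

The proof in \cite{DDF} also gives surjectivity over $\mbz[v,v^{-1}]$ and at
every complex non-root of unity. To recover these consequences we add an
independent argument, modelled on the usual proof of the fundamental theorem on
symmetric polynomials. It works over any commutative ring.

Several ingredients have precedents. Specialization at $v=1$ is a standard tool
in the finite type theory, and Brundan--Kleshchev \cite{BK} prove their higher
level duality by a similar degeneration to a graded situation. Surjectivity for
the loop algebra at $v=1$ is due to Yang \cite{Ya}, and the passage from power
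sums to all symmetric tensors is classical. The quantum current algebra and its
image in $\bS$, which correspond to our polynomial part, are studied by Fu
\cite{Fu}. In the integral argument, the monomials are analogous to those of
\cite{DDX,LL}, translation into a triangular part is used by Fu--Shoji
\cite{FS}, and induction on a sum of squares occurs in \cite{Sch1}. We have not
found either of the two proofs below in the literature.

The sections are arranged as follows. In \S1 we recall the two actions on the
tensor space and check that they commute. In \S2 we settle the case $v=1$, and
the theorem is proved in \S3 (Theorem~\ref{main}). The integral version
(Theorem~\ref{integral}) is the subject of \S4, which is not used in \S\S1--3.

\medskip
\noindent{\bf Notation.} The integers $n,r,m$ are as in the theorem, and
$\sZ=\mbz[v,v^{-1}]$. For a commutative $\sZ$-algebra $R$, a subscript $R$
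indicates that an object is formed over $R$. The field $\mbq$ is a $\sZ$-algebra
through $v\mapsto1$. We write $\bar i$ for the class of $i$ modulo $n$, and $s_k$
for the transposition $(k,k+1)\in\fS_r$. Numbered references to \cite{DDF} are to
the first arXiv version.

\section{The bimodule structure on the tensor space}

In this section we fix the conventions, which are those of
\cite[\S\S3.3, 3.5]{DDF}, and write the map $\xi_r$ in matrix form.

The affine Hecke algebra $\afH$ is the $\sZ$-algebra generated by
$T_1,\dots,T_{r-1}$ and commuting invertible elements $X_1,\dots,X_r$, subject to
the braid relations and
$$(T_k+1)(T_k-v^2)=0,\qquad T_kX_kT_k=v^2X_{k+1},\qquad
X_jT_k=T_kX_j\quad(j\ne k,k+1).$$
For a Laurent polynomial $f$ in the $X_j$, these give the Bernstein relation
\begin{equation}\label{Bernstein}
fT_k=T_kf^{s_k}+(v^2-1)\frac{f-f^{s_k}}{1-X_kX_{k+1}^{-1}}.
\end{equation}
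In particular, symmetric Laurent polynomials are central.

Let $\Og$ be the free $\sZ$-module on $\og_i$ $(i\in\mbz)$, and let $\Og_n$ be
the span of $\og_1,\dots,\og_n$. For $\bfi\in\mbz^r$ put
$\og_\bfi=\og_{i_1}\ot\cdots\ot\og_{i_r}$. The right action of $\afH$ on
$\Og^{\ot r}$ is determined by two rules: $X_k$ subtracts $n$ from $i_k$, and for
$\bfi\in[1,n]^r$,
\begin{equation}\label{finite}
\og_\bfi T_k=\begin{cases}
v^2\og_\bfi,&\text{if }i_k=i_{k+1};\\
v\og_{\bfi s_k},&\text{if }i_k<i_{k+1};\\
v\og_{\bfi s_k}+(v^2-1)\og_\bfi,&\text{if }i_k>i_{k+1}.
\end{cases}
\end{equation}
The affine quantum Schur algebras are
$$\afS_R=\End_{\afH_R}(\Og_R^{\ot r}),\qquad \bS=\afS_{\mbq(v)}.$$
Let $\varrho$ be the shift operator $\og_\bfi\mapsto\og_{\bfi+\one}$, where
$\one=(1,\dots,1)$. Formulas like the following go back to \cite{KMS}.

\begin{Lem}\label{T}
The operator $T_k$ acts only on the factors $k$ and $k+1$. On these, with
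$\delta=\delta_{\bar i,\bar j}$,
$$(\og_i\ot\og_j)T_k=\begin{cases}
v^2\,\og_i\ot\og_j,&\text{if }i=j;\\[2pt]
v^{1-\delta}\og_j\ot\og_i-(v^2-1)\sum_{0<ln<j-i}\og_{i+ln}\ot\og_{j-ln},
&\text{if }i<j;\\[2pt]
v^{1+\delta}\og_j\ot\og_i+(v^2-1)\sum_{0\le ln<i-j}\og_{i-ln}\ot\og_{j+ln},
&\text{if }i>j.
\end{cases}$$
In particular, $T_k$ commutes with $\varrho$, and at $v=1$ it interchanges the
two factors.
\end{Lem}

\begin{proof}
The first assertion holds because $T_k$ commutes with the other $X_j$. Write
$i=a+bn$ and $j=a'+b'n$ with $a,a'\in[1,n]$, and put $x=\og_i\ot\og_j$ and
$y=X_kX_{k+1}^{-1}$. Applying \eqref{Bernstein} with $f=X_k^{-b}X_{k+1}^{-b'}$ to
$\og_a\ot\og_{a'}$, and using \eqref{finite}, we get
$$xT_k=v^{1+\delta}\og_j\ot\og_i+(v^2-1)\,x\,\frac{1-y^{c}}{1-y},$$
where $c=b-b'+1$ if $a>a'$ and $c=b-b'$ otherwise; that is,
$c=\lceil(i-j)/n\rceil$. The fraction equals $\sum_{0\le l<c}y^l$ if $c\ge0$, and
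$-\sum_{0<l\le-c}y^{-l}$ if $c<0$. Since $xy^l=\og_{i-ln}\ot\og_{j+ln}$, this is
the stated formula. (When $i<j$ and $\delta=1$, the term $l=-c$ changes the
coefficient of $\og_j\ot\og_i$ from $v^2$ to $1$.)
\end{proof}

Identify $\Og$ with $\Og_n\ot\sZ[t,t^{-1}]$ by $\og_{a-bn}=\og_at^b$. Then $X_k$
is multiplication by $t$ in the $k$th factor, and $\Og_R^{\ot r}$ is free of rank
$n^r$ over $R[X_1^{\pm1},\dots,X_r^{\pm1}]$. Hence the operators commuting with
all the $X_k$ form the algebra
$$\sM_R=M_n(R[t,t^{-1}])^{\ot r}=M_{n^r}(R[X_1^{\pm1},\dots,X_r^{\pm1}]),$$
and $\afS_R$ is the centralizer of $T_1,\dots,T_{r-1}$ in $\sM_R$. We grade
$\Og_R^{\ot r}$ and $\sM_R$ by total degree in the $X_k$. By Lemma~\ref{T}, each
$T_k$ preserves degrees. Thus $\afS_R$ is a \emph{graded} subalgebra of $\sM_R$.

The double Ringel--Hall algebra $\bD$ is a Hopf algebra over $\mbq(v)$ generated
by $E_i,F_i,K_i^{\pm1}$ $(i\in\mbz/n\mbz)$ and $\sfz_s^\pm$ $(s\ge1)$; its
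defining relations will not be needed. The $K_i$ are group-like, the
$\sfz_s^\pm$ are primitive, and, with $\ti K_i=K_iK_{i+1}^{-1}$,
$$\Delta(E_i)=E_i\ot\ti K_i+1\ot E_i,\qquad
\Delta(F_i)=F_i\ot1+\ti K_i^{-1}\ot F_i.$$
The natural action on $\Og_{\mbq(v)}$ is
\begin{equation}\label{natural}
E_i\og_j=\delta_{i+1,\bar j}\,\og_{j-1},\quad
F_i\og_j=\delta_{i,\bar j}\,\og_{j+1},\quad
K_i\og_j=v^{\delta_{i,\bar j}}\og_j,\quad
\sfz_s^\pm\og_j=\og_{j\mp sn},
\end{equation}
and $\xi_r$ is by definition its $r$th tensor power. In terms of the matrix units
$e_{i,j}$, the elements $E_i$ and $F_i$ act on $\Og$ by
$$\sfe_i=e_{i,i+1},\quad \sff_i=e_{i+1,i}\quad(1\le i<n),\qquad
\sfe_n=te_{n,1},\quad\sff_n=t^{-1}e_{1,n},$$
and $\ti K_i$ acts by a diagonal matrix $\ti\sfk_i$ whose diagonal entries are
powers of $v$. Therefore
\begin{equation}\label{xi}
\begin{gathered}
\xi_r(E_i)=\sum_{k=1}^r1^{\ot(k-1)}\ot\sfe_i\ot\ti\sfk_i^{\ot(r-k)},\qquad
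\xi_r(F_i)=\sum_{k=1}^r(\ti\sfk_i^{-1})^{\ot(k-1)}\ot\sff_i\ot1^{\ot(r-k)},\\
\xi_r(\sfz_s^\pm)=X_1^{\pm s}+\cdots+X_r^{\pm s}.
\end{gathered}
\end{equation}
The next fact is well known (see \cite{CP,KMS,VV}) and is implicit in the
statement of the theorem. We include a proof for completeness.

\begin{Lem}\label{commute}
The image of $\xi_r$ is contained in $\bS$.
\end{Lem}

\begin{proof}
All the generators act by elements of $\sM_{\mbq(v)}$, and the $\sfz_s^\pm$ act
by central elements of $\afH$. Let $u$ be some $K_i^{\pm1}$, or $E_i$ or $F_i$
with $i<n$. Then $u$ preserves $\Og_n^{\ot r}$ and commutes there with $T_k$,
since the actions of quantum $\mathfrak{gl}_n$ and of the finite Hecke algebra
commute \cite{Ji}. Given a Laurent polynomial $f$, write $fT_k=T_kf'+g$ as in
\eqref{Bernstein}. For $x\in\Og_n^{\ot r}$,
$$u(xfT_k)=u(xT_k)f'+u(x)g=u(x)(T_kf'+g)=u(xf)T_k.$$
So $u$ commutes with $T_k$ on $\Og^{\ot r}$. Finally, $\xi_r(E_n)$ and
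$\xi_r(F_n)$ are the conjugates of $\xi_r(E_{n-1})$ and $\xi_r(F_{n-1})$ by
$\varrho$, which commutes with $T_k$.
\end{proof}

\section{Symmetric tensors: the case $v=1$}

We now find generators for the symmetric tensors over the algebras
$B^\pm=M_n(\mbq[t^{\pm1}])$, where $B^+$ consists of polynomials in $t$ and $B^-$
of polynomials in $t^{-1}$. For $b\in B^\pm$, put
$$b_{(k)}=1^{\ot(k-1)}\ot b\ot1^{\ot(r-k)},\qquad p(b)=b_{(1)}+\cdots+b_{(r)}.$$
The $b_{(k)}$ commute with one another, and $p(b^j)$ is their $j$th power sum.
Newton's identities therefore give:
\begin{equation}\label{Newton}
\text{every symmetric polynomial in $b_{(1)},\dots,b_{(r)}$ lies in
$\mbq[p(b),\dots,p(b^r)]$.}
\end{equation}

\begin{Prop}\label{classical}
For $\ep\in\{+,-\}$, the algebra $((B^\ep)^{\ot r})^{\fS_r}$ is generated by the
$p(b)$, where $b$ runs through $\sfe_i,\sff_i$ $(1\le i<n)$ together with
$$\sfe_n,\,t,\dots,t^m\quad\text{if }\ep=+,\qquad\quad
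\sff_n,\,t^{-1},\dots,t^{-m}\quad\text{if }\ep=-.$$
\end{Prop}

\begin{proof}
The isomorphism $B^+\to B^-$ given by $t\mapsto t^{-1}$ and
$e_{i,j}\mapsto e_{n+1-i,n+1-j}$ matches the two lists, so we may assume $\ep=+$.
Let $C$ be the subalgebra generated by the listed $p(b)$, and let
$$\mathfrak g=\{b\in B^+\mid p(b)\in C\}.$$
Since $p([b,b'])=[p(b),p(b')]$, this is a Lie subalgebra of $B^+$. It contains
$1$, $\mathfrak{sl}_n$ and $te_{n,1}$. As $\mathfrak{sl}_n$ is simple,
$\mathfrak g$ contains $t\,\mathfrak{sl}_n$, and then, by taking brackets, every
matrix of trace zero.

Let $\partial=\sfe_1+\cdots+\sfe_n$, which sends each $\og_i$ to $\og_{i-1}$. If
$n\nmid j$, then $\partial^j$ has zero diagonal, while $\partial^{sn}=t^s$. Since
$sn\le r$ means $s\le m$, all of $\partial,\partial^2,\dots,\partial^r$ lie in
$\mathfrak g$. By \eqref{Newton}, every power of $\partial$ lies in
$\mathfrak g$. In particular, all the $t^s$ do, and so $\mathfrak g=B^+$.

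Applying \eqref{Newton} again gives $b^{\ot r}=b_{(1)}\cdots b_{(r)}\in C$ for
every $b\in B^+$. These elements span the symmetric tensors, by the polarization
identity
$$\sum_{w\in\fS_r}b_{w(1)}\ot\cdots\ot b_{w(r)}
=\sum_{J\subseteq[1,r]}(-1)^{r-|J|}\Bigl(\sum_{j\in J}b_j\Bigr)^{\ot r}.$$
Hence $C=((B^+)^{\ot r})^{\fS_r}$.
\end{proof}

\section{Polynomial parts and the surjectivity of $\xi_r$}

In this section we lift Proposition~\ref{classical} to $\mbq(v)$ and deduce the
theorem. Let
$$\sM_R^+=M_{n^r}(R[X_1,\dots,X_r]),\qquad
\sM_R^-=M_{n^r}(R[X_1^{-1},\dots,X_r^{-1}]).$$
These are graded subalgebras of $\sM_R$. Unlike those of $\sM_R$ for $r\ge2$,
their homogeneous components are free of \emph{finite} rank over $R$. Consider
the following subsets of $\bD^{(m)}$:
$$\begin{aligned}
G^+&=\{E_i,F_i\mid1\le i<n\}\cup\{E_n,\sfz_1^+,\dots,\sfz_m^+\},\\
G^-&=\{E_i,F_i\mid1\le i<n\}\cup\{F_n,\sfz_1^-,\dots,\sfz_m^-\}.
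\end{aligned}$$

\begin{Prop}\label{polynomial}
For $\ep\in\{+,-\}$, the $\mbq(v)$-algebra $\bS\cap\sM_{\mbq(v)}^\ep$ is
generated by $\xi_r(G^\ep)$.
\end{Prop}

\begin{proof}
Let $\sO\subset\mbq(v)$ be the local ring of rational functions regular at $v=1$.
Put $L=\bS\cap\sM_\sO^\ep$, and let $A$ be the $\sO$-algebra generated by
$\xi_r(G^\ep)$. By \eqref{xi} and Lemma~\ref{commute}, these generators are
homogeneous elements of $L$. So $A\subseteq L$ are graded subalgebras of
$\sM_\sO^\ep$. Each component $L_d$ is a finitely generated $\sO$-module, because
$\sO$ is Noetherian.

Let a bar denote the reduction map
$\sM_\sO^\ep\to\sM_\mbq^\ep=(B^\ep)^{\ot r}$ at $v=1$. The elements of $L$
commute with the $T_k$, which reduce to the transpositions of adjacent factors.
Hence $\overline L\subseteq((B^\ep)^{\ot r})^{\fS_r}$. On the other hand, each
$\ti\sfk_i$ reduces to $1$, so \eqref{xi} shows that the generators of $A$ reduce
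to the generators in Proposition~\ref{classical}. Therefore
$\overline A=\overline L$.

Given $x\in L_d$, choose $a\in A_d$ with $\bar a=\bar x$. Then $(x-a)/(v-1)$ lies
in $\sM_\sO^\ep$ and commutes with the $T_k$, so it lies in $L_d$. Thus
$$L_d=A_d+(v-1)L_d,$$
and Nakayama's lemma gives $L_d=A_d$ for every $d$. Since every element of
$\bS\cap\sM_{\mbq(v)}^\ep$ is a scalar multiple of an element of $L$, the
assertion follows.
\end{proof}

\begin{Thm}\label{main}
Let $n\ge2$ and $r\ge1$, and write $r=mn+m_0$ with $0\le m_0<n$.
\begin{itemize}
\item[(1)] The homomorphism $\xi_r:\bD\to\bS$ is surjective.
\item[(2)] More precisely, $\xi_r(\bD^{(m)})=\bS$. In particular, if $n>r$, then
the extended quantum affine $\mathfrak{sl}_n$, generated by the
$E_i,F_i,K_i^{\pm1}$, maps onto $\bS$.
\end{itemize}
\end{Thm}

\begin{proof}
It suffices to prove (2). The element $c=X_1\cdots X_r$ is central in $\afH$, so
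it acts by an invertible element of $\bS$. Let $\phi\in\bS$. For large $N$ we
have
$$c^N\phi\in\bS\cap\sM^+_{\mbq(v)}\qquad\text{and}\qquad
c^{-N}\in\bS\cap\sM^-_{\mbq(v)}.$$
By Proposition~\ref{polynomial}, both elements lie in $\xi_r(\bD^{(m)})$. Hence
so does their product $\phi$.
\end{proof}

\begin{Rem}
The generators $K_i^{\pm1}$ were not needed. On the other hand, we inverted all
polynomials in $v$ that do not vanish at $1$, so the argument says nothing about
a given algebraic value of $v$. Such values are covered in the next section.
\end{Rem}

\section{Semisimple generators and the integral case}

The integral version of the theorem concerns the Hall algebra basis of $\bD$. We
first compute the action of the semisimple basis elements. We then show that they
play the role of the elementary symmetric polynomials.

Recall that the positive part of $\bD$ is the Hall algebra of nilpotent
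representations of the cyclic quiver with arrows $i\to i+1$, and that the
negative part is its opposite. The positive part has a basis $u_M^+$ indexed by
isomorphism classes, with
$$u_M^+u_N^+=v^{\lr{\mathbf{dim}\,M,\,\mathbf{dim}\,N}}\sum_L\varphi_{M,N}^Lu_L^+.$$
Here the Hall polynomial $\varphi^L_{M,N}$ counts the submodules of $L$
isomorphic to $N$ with quotient isomorphic to $M$. The Euler form is given by
$\lr{\bfe_i,\bfe_j}=\delta_{\bar i,\bar j}-\delta_{\overline{i+1},\bar j}$, where
$\bfe_i\in\mbn^n$ is the unit vector at $\bar i$.

Put $\tu_M^\pm=v^{\dim\End M-\dim M}u_M^\pm$. The indecomposables are the
uniserial modules $M^{i,j}=M^{i+n,j+n}$ $(i<j)$, with top at $\bar i$ and length
$j-i$. We write $\tu_{i,j}^\pm$ for the corresponding elements, so that
$E_i=\tu^+_{i,i+1}$ and $F_i=\tu^-_{i,i+1}$. For $\bfa\in\mbn^n$, let
$\tu_\bfa^\pm$ correspond to the semisimple module of dimension vector $\bfa$,
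and put $|\bfa|=\sum_ia_i$ and $\ti K_\bfa=\prod_i\ti K_i^{a_i}$.

We use two facts from the construction of $\bD$; see \cite[\S\S1.5, 2.2]{DDF}.
\begin{itemize}
\item[(a)] Green's comultiplication \cite{Gr}, evaluated on a semisimple module,
is
$$\Delta(\tu_\bfa^+)=\sum_{\bfb+\bfc=\bfa}v^{\lr{\bfc,\bfb}}\,
\tu_\bfb^+\ot\tu_\bfc^+\ti K_\bfb,\qquad
\Delta(\tu_\bfa^-)=\sum_{\bfb+\bfc=\bfa}v^{\lr{\bfc,\bfb}}\,
\tu_\bfb^-\ti K_\bfc^{-1}\ot\tu_\bfc^-.$$
\item[(b)] The $E_i$ and $\sfz_s^+$ generate the positive part, and the $F_i$ and
$\sfz_s^-$ generate the negative part (Schiffmann \cite{Sch2}, Hubery
\cite{Hub}). The central generators are normalized so that
$\sfz_s^\pm\equiv\sum_{i=1}^n\tu^\pm_{i,i+sn}$ modulo the span of the $u_M^\pm$
with $M$ decomposable.
\end{itemize}

For $J\subseteq[1,r]$, let $\one_J\in\mbn^r$ be its indicator vector. The
following formulas are essentially those of \cite[\S8]{VV}; see also
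\cite[\S3.5]{DDF}.

\begin{Lem}\label{semisimple}
For $\bfa\in\mbn^n$ and $\bfj\in\mbz^r$,
$$\tu_\bfa^-\og_\bfj=\sum_Jv^{-\alpha(J)}\og_{\bfj+\one_J},\qquad
\tu_\bfa^+\og_\bfj=\sum_Jv^{-\beta(J)}\og_{\bfj-\one_J}.$$
The sums are over the subsets $J\subseteq[1,r]$ with
$\sum_{k\in J}\bfe_{j_k}=\bfa$ and $\sum_{k\in J}\bfe_{j_k-1}=\bfa$,
respectively, and
$$\alpha(J)=\sum_{l<k,\ k\in J,\ l\notin J}\lr{\bfe_{j_k},\bfe_{j_l}},\qquad
\beta(J)=\sum_{l<k,\ l\in J,\ k\notin J}\lr{\bfe_{j_k},\bfe_{j_l}}.$$
\end{Lem}

\begin{proof}
Submodules and quotients of uniserial modules are uniserial, so the $u_M^+$ with
$M$ decomposable span an ideal of the positive part. Modulo this ideal,
$\tu^+_{i,j}\tu^+_{k,l}=0$ unless $\bar j=\bar k$, and
$\tu_{i,j}^+\tu^+_{j,k}=\tu^+_{i,k}$. No power of $v$ appears in the last
equation, because $\dim\End M^{i,j}=\lceil(j-i)/n\rceil$ and
$$\lr{\mathbf{dim}\,M^{i,j},\mathbf{dim}\,M^{j,k}}
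=\Bigl\lceil\frac{k-i}n\Bigr\rceil-\Bigl\lceil\frac{j-i}n\Bigr\rceil
-\Bigl\lceil\frac{k-j}n\Bigr\rceil.$$
Hence the positive part has a representation on $\Og_{\mbq(v)}$ in which this
ideal acts as zero, while $\tu_{i,j}^+$ sends each $\og_{j+ln}$ to $\og_{i+ln}$
and kills the other basis vectors. Transposing gives a representation of the
negative part. By (b), these representations agree with \eqref{natural}. In
particular, $\tu_\bfa^\pm$ kills $\Og$ when $|\bfa|\ge2$.

Iterating (a), we find that the $r$-fold coproducts of $\tu_\bfa^-$ and
$\tu_\bfa^+$ are the sums, over $\bfa_1+\cdots+\bfa_r=\bfa$, of
$v^{\sum_{l<k}\lr{\bfa_k,\bfa_l}}$ times
$$\bigotimes_{k=1}^r\tu^-_{\bfa_k}\ti K^{-1}_{\bfa_{k+1}+\cdots+\bfa_r}
\qquad\text{and}\qquad
\bigotimes_{k=1}^r\tu^+_{\bfa_k}\ti K_{\bfa_1+\cdots+\bfa_{k-1}},$$
respectively. Only the terms with all $|\bfa_k|\le1$ contribute. Put
$J=\{k\mid\bfa_k\ne0\}$. The formulas now follow from
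$\ti K_\bfc\og_j=v^{\lr{\bfc,\bfe_j}}\og_j$ and
$\lr{\bfe_{i-1},\bfe_j}=-\lr{\bfe_j,\bfe_i}$.
\end{proof}

These operators are defined over $\sZ$ and commute with $\afH$ by
Lemma~\ref{commute}. They therefore give elements of $\afS_R$, still written
$\tu_\bfa^\pm$, for every commutative $\sZ$-algebra $R$. They vanish for
$|\bfa|>r$, conjugation by $\varrho$ permutes the $\tu_\bfa^-$, and
\begin{equation}\label{rho}
\varrho=\sum_{|\bfa|=r}\tu_\bfa^-,\qquad
\varrho^{-1}=\sum_{|\bfa|=r}\tu_\bfa^+.
\end{equation}
Let $\sA_R$ be the $R$-subalgebra of $\afS_R$ generated by the $\tu_\bfa^-$.

Fix $\mu\in\mbn^n$ with $|\mu|=r$, and let
$\bfi=\bfi_\mu=(1^{\mu_1},\dots,n^{\mu_n})$. The stabilizer $\fS_\mu$ of $\bfi$
is generated by the $s_k$ with $i_k=i_{k+1}$. For $\bfd\in\mbn^r$, put
$$[\bfd]=\og_{\bfi+\bfd},\qquad\|\bfd\|=d_1^2+\cdots+d_r^2,$$
and call $\|\bfd\|$ the norm of $\bfd$. Let $\Gamma_\mu$ be the $R$-module of all
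$x=\sum_{\bfd\in\mbn^r}x_\bfd[\bfd]$ such that $xT_k=v^2x$ whenever
$i_k=i_{k+1}$. Clearly $\sA_R[0]\subseteq\Gamma_\mu$. The \emph{leading indices}
of $x\ne0$ are the $\bfd$ of largest norm with $x_\bfd\ne0$.

\begin{Lem}\label{stable}
The set of leading indices of a nonzero $x\in\Gamma_\mu$ is stable under
$\fS_\mu$.
\end{Lem}

\begin{proof}
Suppose $i_k=i_{k+1}$. By Lemma~\ref{T}, any $[\bfd']T_k$ is a combination of
$[\bfd']$, $[\bfd's_k]$ and terms in which $(d'_k,d'_{k+1})$ is replaced by a
pair of integers lying strictly between them and having the same sum. The latter
terms have smaller norm.

Let $\bfd$ have the same norm as the leading indices, and suppose $d_k<d_{k+1}$.
Then $[\bfd]$ does not occur in $[\bfd]T_k$. Comparing coefficients of $[\bfd]$
in $xT_k=v^2x$ therefore gives $v^{1+\delta}x_{\bfd s_k}=v^2x_\bfd$ with
$\delta\in\{0,1\}$. So $\bfd$ is leading if and only if $\bfd s_k$ is.
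\end{proof}

\begin{Lem}\label{monomial}
For each $\bfd\in\mbn^r$, there is a monomial $a_\bfd$ in the $\tu_\bfa^-$ such
that
$$a_\bfd[0]=\sum_{\bfd'\in\bfd\fS_\mu}v^{\gamma(\bfd')}[\bfd']
+(\text{terms of smaller norm})$$
for some integers $\gamma(\bfd')$.
\end{Lem}

\begin{proof}
For $1\le h\le q=\max_kd_k$, let $D_h=\{k\mid d_k\ge h\}$ and
$\bfa_h=\sum_{k\in D_h}\bfe_{i_k+h-1}$. Put
$a_\bfd=\tu^-_{\bfa_q}\cdots\tu^-_{\bfa_1}$. By Lemma~\ref{semisimple},
$a_\bfd[0]$ is a sum over certain sequences $(J_1,\dots,J_q)$ with $|J_h|=|D_h|$.
Each sequence contributes a power of $v$ times $[\bfd']$, where
$\bfd'=\one_{J_1}+\cdots+\one_{J_q}$. We have
$$\|\bfd'\|=\sum_{h,h'}|J_h\cap J_{h'}|\le\sum_{h,h'}\min(|D_h|,|D_{h'}|)
=\|\bfd\|,$$
with equality if and only if $J_1\supseteq\cdots\supseteq J_q$.

Such a nested sequence is determined by $\bfd'$, since $J_h=\{k\mid d_k'\ge h\}$.
For $k\in J_h$, the $k$th index just before the $h$th step is $i_k+h-1$. So a
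nested sequence occurs if and only if $\sum_{k\in J_h}\bfe_{i_k+h-1}=\bfa_h$ for
all $h$. This says that $J_h$ and $D_h$ have equally many elements in each block
$\{k\mid i_k=c\}$, $1\le c\le n$, which is equivalent to $\bfd'\in\bfd\fS_\mu$.
\end{proof}

\begin{Thm}\label{integral}
Let $R$ be a commutative $\sZ$-algebra. Every element of $\afS_R$ has the form
$\varrho^{-N}a$ with $N\ge0$ and $a\in\sA_R$. In particular, $\afS_R$ is
generated by the $\tu_\bfa^\pm$ with $|\bfa|\le r$.
\end{Thm}

\begin{proof}
We first show that $\Gamma_\mu=\sA_R[0]$. Let $\bfd$ be a leading index of a
nonzero $x\in\Gamma_\mu$, and put $x'=x-v^{-\gamma(\bfd)}x_\bfd\,a_\bfd[0]$. Then
$x'\in\Gamma_\mu$ has no terms of norm greater than $\|\bfd\|$. By
Lemmas~\ref{stable} and~\ref{monomial}, it has fewer terms of norm $\|\bfd\|$
than $x$. Induction on the largest norm, and then on the number of leading
indices, gives $x\in\sA_R[0]$.

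Now let $\phi\in\afS_R$. For large $N$ we have
$\varrho^N\phi(\og_{\bfi_\mu})\in\Gamma_\mu$ for all $\mu$. Hence
$\varrho^N\phi(\og_{\bfi_\mu})=b_\mu\og_{\bfi_\mu}$ for some $b_\mu\in\sA_R$. By
Lemma~\ref{semisimple}, $\varrho^{-1}\tu^-_\mu$ fixes $\og_{\bfi_\mu}$ and kills
$\og_{\bfi_\nu}$ for $\nu\ne\mu$. Moreover, the $\og_{\bfi_\mu}$ generate
$\Og_R^{\ot r}$ over $\afH_R$. Indeed, the second case of \eqref{finite} produces
every $\og_\bfj$ with $\bfj\in[1,n]^r$, and the $X_k^{\pm1}$ produce the rest.
Therefore $\varrho^N\phi=\sum_\mu b_\mu\varrho^{-1}\tu_\mu^-$, and
$$\varrho^{N+1}\phi=\sum_\mu(\varrho\,b_\mu\varrho^{-1})\,\tu_\mu^-\in\sA_R.$$
The last assertion follows from \eqref{rho}.
\end{proof}

Let $\mathfrak H^\pm$ be the $\sZ$-subalgebra of $\bD$ generated by the
$\tu_\bfa^\pm$; these are the integral Hall algebras \cite[Th.~5.2]{DDX}. For a
non-root of unity $z\in\mbc^*$, let $\mathfrak D_{\vtg,\mbc}(n)$ and
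$\xi_{r,\mbc}$ be defined as $\bD$ and $\xi_r$ are, with $v=z$. We recover the
remaining surjectivity statements mentioned in the introduction.

\begin{Coro}
\begin{itemize}
\item[(1)] $\xi_r(\mathfrak H^+\mathfrak H^-)=\afS_\sZ$.
\item[(2)] The homomorphism
$\xi_{r,\mbc}:\mathfrak D_{\vtg,\mbc}(n)\to\afS_\mbc$ is surjective.
\end{itemize}
\end{Coro}

\begin{proof}
By Lemma~\ref{semisimple}, $\xi_r(\mathfrak H^\pm)\subseteq\afS_\sZ$. So (1)
follows from \eqref{rho} and Theorem~\ref{integral} with $R=\sZ$. The facts (a)
and (b) are equally part of the construction at $v=z$ \cite[\S\S2.1--2.2]{DDF},
so Lemma~\ref{semisimple} holds for $\xi_{r,\mbc}$ with the same proof. Now (2)
is Theorem~\ref{integral} with $R=\mbc$.
\end{proof}

\end{document}
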